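\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\rh}{\hat R}
\newcommand{\Up}{U^{\ge0}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\adl}{\mathrm{ad}_l}
\newcommand{\adr}{\mathrm{ad}_r}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
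\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hX}{\mathrm{ht}_X}
\newcommand{\Ins}{I_{\mathrm{ns}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Characters of reflection equation algebras]{Characters of reflection equation algebras and the centres of their coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra. Kolb and Stokman attached a coideal subalgebra $B_f$ to each character $f$ of the locally finite part of $U_q(\g)$ and embedded the representation ring of $\g$ into the centre of $B_f$. We show that this embedding is always an isomorphism. We then classify the characters $f$ for every $\g$, as they had asked, in terms of generalised Satake diagrams with explicit parameters.

More generally, we determine all invertible solutions of the twisted or untwisted reflection equation on any faithful finite dimensional module. Up to a module isomorphism, each of them is the value of a universal $K$-matrix. This proves a conjecture of Regelskis and Vlaar, made for vector representations, including the parameter constraints which they predicted.
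\end{abstract}

\maketitle

\section*{Introduction}

The reflection equation is the boundary companion of the quantum Yang--Baxter equation. Its solutions on a module over $U=U_q(\g)$ are the characters of a reflection equation algebra. Taking all finite dimensional modules at once, one arrives at the characters of the locally finite part $F_l(U)$, which are nowadays called universal $K$-matrices.

S.~Kolb and J.~Stokman \cite{KS} associated to each character $f$ of $F_l(U)$ a left coideal subalgebra $B_f\subseteq U$, the Noumi coideal subalgebra. Their main theorem \cite[Theorem 4.9]{KS} embeds the representation ring $\Rep(\g)$ into the centre $Z(B_f)$. They obtained the whole centre in an example related to the Grassmannian $Gr(m,2m)$. For $\g=\mathfrak{sl}_n$ they deduced the list of all characters from A.~Mudrov's classification \cite{Mud}, and they asked for such a list in general.

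Many characters have been constructed since then from G.~Letzter's quantum symmetric pairs \cite{Let,Kolb14}. Extending work of H.~Bao and W.~Wang \cite{BW}, M.~Balagovi\'c and Kolb found a universal $K$-matrix for these pairs \cite{BK}. Kolb used it in \cite{Kolb20} to give a new description of their centres, first determined in \cite{KL}. The relation to Noumi coideal subalgebras was studied in \cite{DMa}. V.~Regelskis and B.~Vlaar extended the construction to generalised Satake diagrams \cite{RV}; see \cite{AV,KY} for further developments.

All of these papers start from a diagram and produce a solution. The converse is \cite[Conjecture 1]{RV}: every invertible solution on the vector representation, and every coideal subalgebra with a universal $K$-matrix, should come from a generalised Satake diagram. The evidence was Mudrov's theorem, together with computations for vector representations of dimension at most nine. The more recent classifications known to us, such as \cite{AMS,AM}, concern the vector representation of general linear supergroups.

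In the present paper we prove the following for all semisimple $\g$ and generic $q$.
\begin{enumerate}
\item For every character $f$ of $F_l(U)$, the embedding of Kolb and Stokman is an isomorphism $\Rep(\g)\cong Z(B_f)$ (Theorem \ref{centreThm}).
\item Up to characters of $P/Q$, the twisted and untwisted universal $K$-matrices are in bijection with the generalised Satake diagrams whose parameters satisfy two explicit conditions (Theorem \ref{mainThm}). In particular this lists all characters of $F_l(U)$.
\item Every invertible solution of the reflection equation on a faithful module is the value of one of these $K$-matrices, composed with a module isomorphism. After adjoining a torus, its coideal subalgebra is the one given by the diagram (Theorem \ref{mainThm}). We also determine the centre of this coideal subalgebra (Corollary \ref{centreCor}).
\end{enumerate}
We do not treat non-invertible solutions on a single module. They never extend to characters of $F_l(U)$.

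The key observation is that a coideal subalgebra which admits one invertible solution leaves almost no room for others (Proposition \ref{rigid}). This gives (1) quickly. It also lets us pass from a single solution to a family of solutions indexed by dominant weights, and the diagram can be read off from the action of this family on highest weight vectors. Leading terms of this kind play a similar role in the theory of shapes for $\mathfrak{gl}_n$ \cite{DMo}.

The new content of (2) is that the list is complete. The existence of the $K$-matrices is in essence known from \cite{BK,RV,AV}. We need it for exactly our range of parameters, so we include a short proof. It avoids the quasi $K$-matrix and uses a theorem of S.~Neshveyev and L.~Tuset \cite{NT} instead.

Section \ref{notation} fixes notation. Section \ref{solutions} contains the rigidity statement and the proof of (1). In Section \ref{diagrams} we introduce the coideal subalgebras attached to diagrams and find the conditions on their parameters. Section \ref{necessity} extracts a diagram from a solution. Section \ref{classification} goes in the opposite direction, completes the classification, and ends with the example $G_2$.

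\section{Notations and conventions}\label{notation}

We follow the conventions of \cite{KS}, whose results we quote with the numbering of the arXiv version. The one exception is that we write $t_\mu$ for the element called $\tau(\mu)$ there. Standard facts on quantum groups can be found in \cite{Jan,Lus}.

\subsection{The quantised enveloping algebra}
Let $\g$ have simple roots $\alpha_i$, $i\in I$, Weyl group $W$ with longest element $w_0$, root lattice $Q$ and weight lattice $P$. We write $Q^+$ for the positive cone, $P^+$ for the dominant weights, $\le$ for the dominance order and $\rho$ for the half sum of the positive roots. The invariant form satisfies $(\alpha,\alpha)=2$ for the short roots of each simple ideal. Put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, and let $\tau_0$ be the diagram automorphism $-w_0$.

Let $k$ be an algebraic closure of $\mathbb C(q^{1/N})$, where $N(P,P)\subseteq\mathbb Z$. Set $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[m]_z=(z^m-z^{-m})/(z-z^{-1})$. The simply connected quantised enveloping algebra $U$ over $k$ has generators $x_i,y_i$ for $i\in I$ and $t_\mu$ for $\mu\in P$. With $t_i=t_{\alpha_i}$ and $F_i=y_it_i$ one has
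\begin{gather}
\Delta x_i=x_i\ot1+t_i\ot x_i,\qquad \Delta F_i=F_i\ot 1+t_i\ot F_i,\qquad \Delta t_\mu=t_\mu\ot t_\mu,\nonumber\\
x_iF_j-q^{-(\alpha_i,\alpha_j)}F_jx_i=\delta_{ij}\frac{t_i^2-1}{q_i-q_i^{-1}}.\label{xF}
\end{gather}
The antipode $\sigma$ satisfies $\sigma^2(u)=t_{-2\rho}ut_{2\rho}$. The adjoint actions are $\adl(u)a=u_{(1)}a\sigma(u_{(2)})$ and $\adr(u)a=\sigma(u_{(1)})au_{(2)}$, with locally finite parts $F_l(U)$ and $F_r(U)$. We use the usual subalgebras $U^\pm$, $U^0$, $\Up=U^+U^0$ and $U^{\le0}=U^-U^0$. A left coideal is a subspace $B$ with $\Delta B\subseteq U\ot B$.

For $u\in U^+_\gamma$, the components of $\Delta u$ whose right, respectively left, factor has weight $\alpha_i$ are written $r_i(u)t_i\ot x_i$ and $x_it_{\gamma-\alpha_i}\ot r_i'(u)$. If $\gamma\ne0$ and $u\neq0$, then some $r_i(u)$ and some $r'_i(u)$ are nonzero. Moreover
\begin{equation}\label{comm}
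(q_i-q_i^{-1})(uy_i-y_iu)=r_i(u)t_i-t_i^{-1}r_i'(u),
\end{equation}
see \cite[1.2.15, 3.1.6]{Lus}.

\subsection{Modules and braiding}
Let $\cC$ be the category of finite dimensional $U$-modules of type one. Its simple objects are $V(\lambda)$, $\lambda\in P^+$, with highest weight vectors $v_\lambda$. We call $V\in\cC$ \emph{faithful} if no simple ideal of $\g$ acts trivially on the corresponding $\g$-module. In this case the weights of $V$ generate a lattice $\Lambda\supseteq Q$. The simple summands of the tensor powers of $V$ are then exactly the $V(\lambda)$ with $\lambda\in\Lambda^+=\Lambda\cap P^+$.

The braiding is $\rh=\mathrm{flip}\circ R$, where $R\Delta(u)=\Delta^{\mathrm{op}}(u)R$ and
\[
(\Delta\ot\id)R=R_{13}R_{23},\qquad(\id\ot\Delta)R=R_{13}R_{12}.
\]
If the second factor acts on $V\in\cC$, then $R$ and $R_{21}$ are invertible elements of $U\ot\End(V)$. For $v\in V$ of weight $\nu$ one has
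\begin{equation}\label{Rform}
R(1\ot v)=\sum_{\gamma\in Q^+}\Xi_\gamma(t_{-\nu}\ot v),\qquad
R_{21}(1\ot v)=\sum_{\gamma\in Q^+}(\Xi_\gamma)_{21}(t_{-\nu}\ot v).
\end{equation}
Here $\Xi_\gamma\in U^+_\gamma\ot U^-_{-\gamma}$, $\Xi_0=1\ot1$, and $\Xi_{\alpha_i}$ is a nonzero multiple of $x_i\ot y_i$.

On $V(\nu)\subseteq V(\mu)\ot V(\lambda)$ the operator $\rh^2=R_{21}R$ acts by $q^e$, where $e=(\lambda,\lambda+2\rho)+(\mu,\mu+2\rho)-(\nu,\nu+2\rho)$. Hence the least exponent is $-2(\lambda,\mu)$, and it occurs only on the Cartan component $V(\lambda+\mu)$.

For a diagram automorphism $\phi$, let $V^\phi$ be the space $V$ with $u$ acting as $\phi^{-1}(u)$. Then $V(\lambda)^\phi\cong V(\phi\lambda)$, and $V\mapsto V^\phi$ preserves tensor products and the braiding.

\section{Solutions of the reflection equation}\label{solutions}

We allow a solution to be a map between two different modules. This covers the twisted reflection equation. It is also needed in the untwisted case, because a twist may become visible only on tensor powers.

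\subsection{Solutions and coideal subalgebras}
For $V,V'\in\cC$ and a linear map $M:V\to V'$, put
\[
\cL(M)=R\,(1\ot M)\,R_{21}\in U\ot\Hom(V,V').
\]
Let $L(M)\subseteq U$ be the span of the first tensor factors of $\cL(M)$. It is a left coideal, since $(\Delta\ot\id)\cL(M)=R_{13}\cL(M)_{23}R_{31}$. We call $M$ a \emph{solution} if it is $L(M)$-linear, that is, if
\begin{equation}\label{RE}
M_1RM_2R_{21}=RM_2R_{21}M_1
\end{equation}
as maps $V\ot V\to V'\ot V'$. For $V'=V$ this is the reflection equation of \cite{KS}, and for $V'=V^\phi$ it is its $\phi$-twisted version.

For a left coideal subalgebra $B$ define
\[
\cS_B(V,V')=\{M\in\Hom_B(V,V')\mid L(M)\subseteq B\},
\]
and let $\cS_B$ be the union of these spaces. Its elements are solutions. Conversely, a solution $M$ lies in $\cS_{B_M}$, where $B_M$ is the algebra generated by $L(M)$. For linear maps $M:V\to V'$ and $N:Y\to Y'$ set
\[
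M\bt N=R^{-1}M_1RN_2:V\ot Y\to V'\ot Y'.
\]
This product is associative by the Yang--Baxter equation. It is compatible with composition by $U$-linear maps in each argument. The following formulae are familiar from the theory of cylinder braidings.

\begin{lem}\label{basic}
{\bf(i)} The map $M$ is $L(N)$-linear if and only if $M\bt N=N_2R_{21}M_1R_{21}^{-1}$, and if and only if $\rh(N\bt M)=(M\bt N)\rh$.

{\bf(ii)} One has $L(M\bt N)\subseteq L(M)L(N)$.

{\bf(iii)} The set $\cS_B$ is closed under $\bt$ and under composition with $U$-linear maps on either side. If $M,N\in\cS_B$, then $M\bt N$ intertwines $\rh^2$.
\end{lem}

\begin{proof}
All three conditions in (i) are rearrangements of $M_1RN_2R_{21}=RN_2R_{21}M_1$. For (ii), label the factor $U$ by $0$. Two applications of the Yang--Baxter equation give
\[
\cL(M\bt N)=R_{02}R_{01}R_{12}^{-1}M_1R_{12}N_2R_{10}R_{20}
=R_{12}^{-1}\cL(M)_{01}R_{12}\cL(N)_{02}.
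\]
If $M$ and $N$ are $B$-linear, then $N_2$ intertwines $\Delta B\subseteq U\ot B$ and $M_1$ intertwines $\Delta^{\mathrm{op}}B$. Hence $M\bt N$ is $B$-linear. Now (iii) follows from (i), (ii) and the naturality of $R$.
\end{proof}

\begin{defi}
A $\phi$-twisted universal $K$-matrix is a family of linear isomorphisms $K_V:V\to V^\phi$, natural in $V\in\cC$, such that $K_{V\ot Y}=K_V\bt K_Y$.
\end{defi}

By Lemma \ref{basic}(i) and naturality with respect to $\rh$, all $K_V$ lie in $\cS_B$, where $B$ is generated by all the $L(K_V)$.

The algebra $F_l(U)$ is isomorphic to the covariantized algebra of the quantised function algebra $k_q[G]$ \cite[Proposition 2.8]{KS}. By \cite[Lemmas 3.12, 3.13]{KS} its characters $f$ are the same as the untwisted universal $K$-matrices. The correspondence sends the matrix coefficient of $\xi\in V^*$ and $v\in V$ to $\xi(K_Vv)$. Under it the algebra $B$ above is $B_f$, and the map $d_f$ of \cite[Section 4]{KS} sends this matrix coefficient to $(\id\ot\xi)\cL(K_V)(1\ot v)$.

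\subsection{Rigidity}
We say that a left coideal subalgebra $B$ is \emph{reflective} if $\cS_B$ contains an invertible map between faithful modules.

\begin{prop}\label{rigid}
Let $B$ be reflective and let $N\in\cS_B(V,V')$ be invertible. Then for every $Y\in\cC$ one has
\[
\cS_B(Y,V')=N\circ\Hom_U(Y,V),\qquad \cS_B(V,Y)=\Hom_U(V',Y)\circ N.
\]
\end{prop}

\begin{proof}
The right hand sides are contained in the left hand sides by Lemma \ref{basic}(iii). Choose an invertible $K\in\cS_B(V_0,V_0')$ with $V_0$ and $V_0'$ faithful. For $M\in\cS_B(Y,V')$, the map
\[
(K\bt N)^{-1}(K\bt M)=1\ot N^{-1}M:V_0\ot Y\to V_0\ot V
\]
intertwines $R_{21}R$. This says that $A=N^{-1}M$ is $L(\id_{V_0})$-linear. By Lemma \ref{basic}(ii), $A$ is then linear over $L(\id_{V(\lambda)})$ for every simple summand $V(\lambda)$ of a tensor power of $V_0$.

By \cite[Proposition 1.7]{KS} one has $L(\id_{V(\lambda)})=\adl(U)t_{-2\lambda}$. The elements $t_{-2\lambda}$ which occur here separate weights, so $A$ preserves weights. For regular $\lambda$, the elements $\adl(x_i)t_{-2\lambda}$ and $\adl(y_i)t_{-2\lambda}$ are nonzero multiples of $x_it_{-2\lambda}$ and $F_it_{-2\lambda}$. Hence $A$ is $U$-linear.

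For $M\in\cS_B(V,Y)$, Lemma \ref{basic}(i) gives $(K\bt M)(K\bt N)^{-1}=1\ot MN^{-1}$. The same argument applies with $V_0'$ in place of $V_0$.
\end{proof}

\subsection{The centre of Noumi coideal subalgebras}
For $\mu\in P^+$ let $c_\mu(M)=\tr(Mt_{2\rho})$ be the quantum trace on $\End V(\mu)$, and put
\[
C(M)=(\id\ot c_\mu)\cL(M)\in U.
\]
We use the following facts from \cite[Proposition 1.7 and the proofs of Lemma 4.7 and Proposition 5.5]{KS}. There is an isomorphism $\tilde l:k_q[G]\to F_l(U)$ with $\tilde l(a\circ\adr(u))=\adl(u)\tilde l(a)$, such that $C(M)=\sigma\tilde l(a_M)$ for $a_M(u)=c_\mu(Mu)$. Thus $C$ extends to a linear bijection $\bigoplus_\mu\End V(\mu)\to F_r(U)$. Moreover, the left coideal generated by $\sum_\mu C(M_\mu)$ is $\sum_\mu L(M_\mu)$.

Since $\sigma^{-1}(u)t_{2\rho}=t_{2\rho}\sigma(u)$, one has $a_M\circ\adr(\sigma^{-1}u)=a_{\adr(u)M}$. Together with $\sigma\circ\adl(\sigma^{-1}u)=\adr(u)\circ\sigma$ this gives
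\begin{equation}\label{equiv}
\adr(u)C(M)=C(\adr(u)M)\qquad\text{for all }u\in U.
\end{equation}

\begin{prop}\label{centreProp}
If $B$ is reflective, then $Z(B)=\bigoplus_{\mu\in P^+}C\big(\cS_B(V(\mu),V(\mu))\big)$.
\end{prop}

\begin{proof}
An element $a$ of $U$ or of $\End V(\mu)$ commutes with $B$ if and only if $\adr(b)a=\vep(b)a$ for all $b\in B$. This follows from the coideal property and the identity $ab=b_{(1)}\adr(b_{(2)})a$. By \eqref{equiv} and the facts above, the right hand side of the claim is therefore $Z(B)\cap F_r(U)$.

It remains to show that each $a\in Z(B)$ lies in $F_r(U)$. We argue as in \cite[Proposition 4.14]{KS}. Under $\adr$, the element $a$ is killed by the right ideal $(B\cap\ker\vep)U$. Let $K\in\cS_B$ be an invertible map between faithful modules. The above ideal contains the first tensor factors of
\[
(\cL(K)-1\ot K)R_{21}^{-1}K_2^{-1}=R-K_2R_{21}^{-1}K_2^{-1}.
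\]
By \eqref{Rform} and faithfulness, it thus contains for each $i$ an element of $x_it_{\nu_i}+U^{\le0}$, for some $\nu_i\in P$. An element of $U$ which is killed under $\adr$ by such elements for all $i$ lies in $F_r(U)$, by \cite[Proposition 4.12]{KS}.
\end{proof}

\begin{thm}\label{centreThm}
For every character $f$ of $F_l(U)$, the elements $d_f(c_\mu)$, $\mu\in P^+$, form a basis of $Z(B_f)$. Hence the embedding of \cite[Theorem 4.9]{KS} is an isomorphism from the representation ring of $\g$, with coefficients in $k$, onto $Z(B_f)$.
\end{thm}

\begin{proof}
Let $K$ be the universal $K$-matrix of $f$. The algebra $B_f$ is reflective, and Proposition \ref{rigid} gives $\cS_{B_f}(V(\mu),V(\mu))=kK_{V(\mu)}$. Since $C(K_{V(\mu)})=d_f(c_\mu)$, the first claim follows from Proposition \ref{centreProp}. These elements span the image of the embedding.
\end{proof}

The proof does not use that $k$ is algebraically closed. So the theorem also holds over the field $\mathbb C(q^{1/N})$ used in \cite{KS}.

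\section{Coideal subalgebras attached to diagrams}\label{diagrams}

The algebras in this section are the left coideal versions of those in \cite{Let,Kolb14,RV}, except that at first we impose no conditions on the diagram or on the parameters. The use of the coproduct to reduce Serre relations follows \cite[Section 7]{Let} and \cite[Section 5]{Kolb14}.

\subsection{Generators}
For $X\subseteq I$, let $W_X$ be the parabolic subgroup, $w_X$ its longest element, and $Q_X$ the lattice spanned by the $\alpha_j$ with $j\in X$. Let $U_X$ be generated by $x_j,y_j,t_j^{\pm1}$ for $j\in X$, and put $U_X^\pm=U_X\cap U^\pm$.

A \emph{diagram} is a pair $(X,\tau)$, where $\tau$ is a diagram automorphism with $\tau^2=\id$ and $\alpha_{\tau j}=-w_X\alpha_j$ for all $j\in X$. It defines the involution
\[
\theta=-w_X\tau
\]
of $P$. Write $P^{\pm\theta}=\{\mu\in P\mid\theta\mu=\pm\mu\}$. We shall often use the following observation:
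\begin{equation}\label{obs}
\lambda+\nu\in P^\theta\ \text{ and }\ \nu-\lambda\in P^{-\theta}\quad\Longrightarrow\quad\nu=\theta\lambda.
\end{equation}
The involution $\theta$ fixes $\alpha_j$ for $j\in X$. For $i\notin X$, the root $\beta_i=-\theta\alpha_i=w_X\alpha_{\tau i}$ is positive and lies in $\alpha_{\tau i}+(Q_X\cap Q^+)$. Set $\Ins=\{i\notin X\mid\beta_i=\alpha_i\}$.

Let $U^0_\theta$ be the span of the $t_\mu$ with $\mu\in P^\theta$, and let $H=U_X^+U^0_\theta$. This is a Hopf subalgebra of $U$. Conjugation by $U^0_\theta$ grades $U$ by weights modulo $P^{-\theta}$. We call the degree the \emph{$\theta$-weight}.

Let $\omega$ be the algebra automorphism of $U$ with $\omega(x_i)=-F_i$, $\omega(y_i)=-t_i^{-1}x_i$ and $\omega(t_\mu)=t_{-\mu}$. With the braid group operators $T_i=T''_{i,1}$ of \cite[37.1]{Lus}, define
\[
\theta_q=T_{w_X}^{-1}\circ\omega\circ\tau .
\]
For $j\in X$ one has $T_{w_X}(x_j)=-F_{\tau j}$ and $T_{w_X}(y_j)=-t_{\tau j}^{-1}x_{\tau j}$. Hence $\theta_q$ is the identity on $U_X$. Also $\theta_q(t_\mu)=t_{\theta\mu}$, and $\theta_q(y_i)=-t_{-\beta_i}T_{w_X}^{-1}(x_{\tau i})$ for $i\notin X$.

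\begin{lem}\label{line}
For $i\notin X$, the space $\cN_i=\{u\in U^+_{\beta_i}\mid\Delta u\in t_{\beta_i}\ot u+U\ot U_X^+\}$ is one-dimensional. It is spanned by $T_{w_X}^{-1}(x_{\tau i})$.
\end{lem}

\begin{proof}
If the left factor of a component of $\Delta u$ has weight outside $Q_X$, then the right factor lies in $U_X^+$. By coassociativity, the components whose left factor has nonzero weight in $Q_X$ all vanish if and only if $r'_j(u)=0$ for all $j\in X$. Thus $\cN_i$ is the joint kernel of these $r_j'$ in $U^+_{\beta_i}$.

For $j\in X$ one has $T_jT_{w_X}^{-1}=T_w^{-1}$ for some $w\in W_X$. So $u=T_{w_X}^{-1}(x_{\tau i})$ and $T_j(u)$ both lie in $U^+$. This implies $r_j'(u)=0$ by \cite[Proposition 38.1.6]{Lus}.

Under the nondegenerate pairing of $U^+$ with $U^-$, the map $r_j'$ is adjoint to a multiple of left multiplication by $y_j$. After reversing words, $\dim\cN_i$ is therefore the multiplicity of the weight $-\beta_i$ in $U^-/\sum_{j\in X}U^-y_j$. This quotient is the parabolic Verma module of highest weight zero. It is $U_X$-integrable, so its character is $W_X$-invariant. The multiplicity of $-\beta_i$ thus equals that of $-\alpha_{\tau i}$, which is one.
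\end{proof}

A \emph{datum} $\bd=(X,\tau,c,s)$ is a diagram together with scalars $c_i\in k^\times$ and $s_i\in k$ for $i\notin X$, where $s_i=0$ unless $i\in\Ins$. Put
\[
B_i=\big(y_i+c_i\theta_q(y_i)+s_i\big)t_i\quad(i\notin X),\qquad B_j=F_j\quad(j\in X).
\]
Let $B_\bd$ be the algebra generated by $H$ and all $B_i$, $i\in I$. The element $B_i$ has $\theta$-weight $-\alpha_i$. For $j\in X$ and $i\notin X$, the element $x_j$ commutes with $y_i$ and with $\theta_q(y_i)$. With \eqref{xF} and Lemma \ref{line} we obtain
\begin{equation}\label{Bi}
HB_i\subseteq B_iH+H,\qquad\Delta B_i\in t_i\ot B_i+U\ot H\qquad(i\in I).
\end{equation}
In particular $B_\bd$ is a left coideal subalgebra.

\begin{defi}\label{admissible}
The datum $\bd$ is called admissible if the following hold.
\begin{enumerate}
\item[(A1)] There is no pair $i\notin X$, $j\in X$ with $\beta_i=\alpha_i+\alpha_j$ and $a_{ij}=-1$.
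\item[(A2)] If $i\notin X$, $\beta_i=\alpha_{\tau i}$ and $a_{i,\tau i}=0$, then $c_i=c_{\tau i}$.
\item[(A3)] If $i,j\in\Ins$, $a_{ij}$ is odd and $s_j\neq0$, then for some odd $r$ with $1\le r\le-a_{ij}$ one has
\[
[r]_{q_i}^2\,c_i=q_i\,(q_i^r+q_i^{-r}-2)\,s_i^2 .
\]
\end{enumerate}
\end{defi}

Condition (A1) says that $(X,\tau)$ is a generalised Satake diagram in the sense of \cite{RV}. Up to the normalisation of the parameters, (A2) and (A3) are the conditions proposed after \cite[Conjecture 1]{RV}. The special values in (A3) go back to \cite{BB}.

\subsection{Two consequences of the coproduct}
For a word $J=(i_1,\dots,i_m)$ in $I$, write $|J|=m$, $\wt J=\sum_a\alpha_{i_a}$, $F_J=F_{i_1}\cdots F_{i_m}$ and $B_J=B_{i_1}\cdots B_{i_m}$. The $F_i=-\omega(x_i)$ generate an algebra whose defining relations are the quantum Serre relations. Fix a set $\cJ$ of words such that the $F_J$, $J\in\cJ$, form a basis of this algebra.

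The difference $B_J-F_J$ lies in $\sum F_{J'}\Up$, where $J'$ runs over the proper subwords of $J$. Hence
\begin{equation}\label{tri}
U=\bigoplus_{J\in\cJ}B_J\Up,
\end{equation}
and any highest weight module is spanned by the $B_J$ applied to its highest weight vector.

\begin{lem}\label{lead}
Let $a=\sum_{J\in\cJ,\,|J|\le m}B_Ju_J$ with $u_J\in\Up$, and let $J_0\in\cJ$ have length $m$. Define $\psi\in U^*$ by $\psi(F_Ju)=\delta_{J,J_0}\vep(u)$ for $J\in\cJ$ and $u\in\Up$. Then $(\psi\ot\id)\Delta a=u_{J_0}$.
\end{lem}

\begin{proof}
Up to terms whose first factor involves fewer than $m$ of the $F_i$, the element $\Delta a$ equals $\sum_{|J|=m}(F_J\ot1)\Delta u_J$.
\end{proof}

\begin{lem}\label{key}
Let $\beta\in Q$. Suppose that $u\in\Up$ has $\theta$-weight $-\beta$ and that $\Delta u\in t_\beta\ot u+U\ot H$. Then
\[
u\in H+kt_\beta+U^+_{-\theta\beta}\,t_{\beta+\theta\beta}.
\]
The summand $kt_\beta$ can be omitted unless $\theta\beta=-\beta$.
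\end{lem}

\begin{proof}
Write $u=\sum u_{\gamma,\mu}$ with $u_{\gamma,\mu}\in U^+_\gamma t_\mu$. The component of $\Delta u$ in $U^+_{\gamma-\delta}t_{\mu+\delta}\ot U^+_\delta t_\mu$ comes from $u_{\gamma,\mu}$ alone. Let $u_{\gamma,\mu}\ne0$, so that $\gamma+\beta\in P^{-\theta}$.

If $\gamma+\mu\ne\beta$, the component $t_{\gamma+\mu}\ot u_{\gamma,\mu}$ shows that $u_{\gamma,\mu}\in H$. If $\gamma+\mu=\beta$ and $\gamma\neq0$, the component $u_{\gamma,\mu}\ot t_\mu$ shows that $\beta-\gamma\in P^\theta$. Then $\gamma=-\theta\beta$ by \eqref{obs}. If $\gamma=0$ and $\mu=\beta$, then $\beta\in P^{-\theta}$.
\end{proof}

\subsection{Serre relations}
\begin{prop}\label{flat}
For a datum $\bd$ the following are equivalent:
\begin{enumerate}
\item $\bd$ is admissible.
\item $B_\bd=\bigoplus_{J\in\cJ}B_JH$.
\item $B_\bd\cap\Up=H$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\ne j$ put $n=1-a_{ij}$, $\beta=n\alpha_i+\alpha_j$, and
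\[
\Sigma=\sum_{m=0}^n(-1)^m\qbin nm_{q_i}B_i^{n-m}B_jB_i^m,\qquad B_<=\sum_{\wt J<\beta}B_JH .
\]
We show that
\begin{equation}\label{serre}
\Sigma\in p_{ij}t_\beta+B_<
\end{equation}
for a scalar $p_{ij}$ which is zero unless $\theta\beta=-\beta$, and that $\bd$ is admissible if and only if all $p_{ij}$ vanish.

This suffices. If all $p_{ij}$ vanish, then \eqref{Bi}, \eqref{serre} and induction on the length show that every $B_J$ lies in $\sum_{J'\in\cJ}B_{J'}H$. This gives (2), and (2) implies (3) by \eqref{tri}. If (3) holds, then $p_{ij}t_\beta\in H$. This forces $p_{ij}=0$, since $t_\beta\notin H$ when $\theta\beta=-\beta$.

\emph{Step 1: proof of \eqref{serre}.} There are no Serre relations in weights below $\beta$, so all words $J$ with $\wt J<\beta$ belong to $\cJ$. Hence $B_<\cap\Up=H$. By \eqref{Bi}, the space $B_<$ is a left coideal, and every $a\in\Sigma+B_<$ satisfies
\begin{equation}\label{Da}
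\Delta a\in t_\beta\ot a+U\ot B_< .
\end{equation}
As the $F_i$ satisfy the Serre relations, such an element has the form $a=\sum_{\wt J<\beta}B_Ju_J$ with $u_J\in\Up$. If the maximal length of a word in this sum is positive, then Lemma \ref{lead} and \eqref{Da} show that the coefficients of that length lie in $B_<\cap\Up=H$. We may then subtract these terms.

Starting from $\Sigma$, we arrive at an element $u\in(\Sigma+B_<)\cap\Up$ of $\theta$-weight $-\beta$. By \eqref{Da} it satisfies the hypothesis of Lemma \ref{key}. So it remains to show that $u$ has no component of weight $-\theta\beta$.

The weights $\nu$ occurring in any $B_l$ satisfy $\theta\nu\ge-\alpha_l$, with equality only for the term which is a multiple of $\theta_q(y_l)t_l$. The weights of $H$ satisfy $\theta\nu\ge0$. Hence $B_<$ has no component of weight $-\theta\beta$. The component of $\Sigma$ of this weight is a multiple of the Serre polynomial in $\theta_q(y_i)t_i$ and $\theta_q(y_j)t_j$. Moving the torus elements to the right multiplies each monomial by the same power of $q$, because $(\mu,\theta\nu)$ is symmetric in $\mu$ and $\nu$. So this component vanishes, as $\theta_q$ is an algebra automorphism.

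\emph{Step 2: the cases with $\theta\beta=-\beta$.} Here $\beta$ is orthogonal to $Q_X$. Since $(\beta,\alpha_i)>0$, we have $i\notin X$. If $j\notin X$, then $n\beta_i+\beta_j=n\alpha_i+\alpha_j$. If $j\in X$, then $na_{ji}=-2$, so $n=2$. This leaves three cases:
\begin{enumerate}
\item[(a)] $i,j\notin X$, $j=\tau i$, $a_{ij}=0$, $\beta_i=\alpha_j$ and $\beta_j=\alpha_i$;
\item[(b)] $i,j\in\Ins$;
\item[(c)] $i\notin X$, $j\in X$, $a_{ij}=a_{ji}=-1$ and $\beta_i=\alpha_i+\alpha_j$.
\end{enumerate}
Conversely, a pair violating (A1) is of type (c), because $(\alpha_i+\beta_i,\alpha_j)=0$ gives $a_{ji}=-1$.

Let $\pi:U\to U^0$ be the projection along $\sum_l(y_lU+Ux_l)$. We claim that $p_{ij}$ is the coefficient of $t_\beta$ in $\pi(\Sigma)$. Let $\hX$ be the linear form on weights with $\hX(\alpha_l)=0$ for $l\in X$ and $\hX(\alpha_l)=1$ otherwise. It vanishes on $P^\theta$. Give $x_l$ and $F_l$ the degree $\hX(\alpha_l)$, and give $t_\mu$ the degree $\hX(\mu)$. Reordering by \eqref{xF} does not raise the degree. So $\pi(B_JH)$ involves only elements $t_\mu$ with $\hX(\mu)\le\hX(\wt J)$.

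For $\wt J<\beta$ this excludes $t_\beta$, except for $J=(i,i)$ in case (c). There $B_i^2$ has no component of weight zero, so $\pi(B_i^2H)=0$. This proves the claim.

\emph{Step 3: computation of $p_{ij}$.} Write $z=q_i$ and $[m]=[m]_z$. We evaluate $\pi(\Sigma)$ on the highest weight vector $v$ of a Verma module of variable weight $\lambda$.

In case (a) one has $B_i=F_i-c_it_j^{-1}x_jt_i$, and similarly for $B_j$. One finds
\[
(z-z^{-1})\Sigma=c_j(t_i-t_i^{-1})t_j-c_i(t_j-t_j^{-1})t_i.
\]
Thus $p_{ij}=0$ if and only if $c_i=c_j$.

In case (b) one has $B_i=(y_i-c_it_i^{-1}x_i+s_i)t_i$, and only the term $s_jt_j$ of $B_j$ contributes to $\pi(\Sigma)$. In the basis $y_i^mv$, $m\ge0$, the operator $q^{-(\lambda,\alpha_i)}B_i$ is tridiagonal. Its entries are polynomials in $q^{-2(\lambda,\alpha_i)}$. Let $A$ be the matrix of their constant terms. The diagonal entries of $A$ and the products of opposite off-diagonal entries are
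\[
a_m=A_{mm}=s_iz^{-2m},\qquad b_m=A_{m-1,m}A_{m,m-1}=-c_i\frac{z^{1-3m}[m]}{z-z^{-1}} .
\]
The operator $q^{-(\lambda,\alpha_j)}t_j$ is $D=\mathrm{diag}(z^{(n-1)m})_{m\ge0}$. Therefore
\[
p_{ij}=s_j\sum_{m=0}^n(-1)^m\qbin nm_z g_m,\qquad g_m=(A^{n-m}DA^m)_{00}.
\]
Reversing paths gives $g_m=g_{n-m}$, so $p_{ij}=0$ if $n$ is odd. For $n=2$ one has $g_0=a_0^2+b_1$ and $g_1=a_0^2+zb_1$. For $n=4$ one has
\begin{align*}
g_0&=(a_0^2+b_1)^2+b_1(a_0+a_1)^2+b_1b_2,\\
g_1&=a_0^4+b_1a_0(2a_0+a_1)+z^3b_1(a_0^2+a_0a_1+a_1^2+b_1+b_2),\\
g_2&=(a_0^2+b_1)^2+z^3b_1(a_0+a_1)^2+z^6b_1b_2 .
\end{align*}
Expanding, one obtains in both cases
\[
p_{ij}=s_j\prod_{r\ \mathrm{odd},\ 1\le r<n}\Big(z^{-1}[r]^2c_i-(z^r+z^{-r}-2)s_i^2\Big).
\]
The vanishing of this expression is (A3).

In case (c) put $E=x_ix_j-z^{-1}x_jx_i$. Then $r_j'(E)=0$, so by Lemma \ref{line} the element $B_i-F_i$ is a nonzero multiple of $Et_j^{-1}$. Hence $\pi(\Sigma)$ is a nonzero multiple of $\pi\big(Et_j^{-1}(F_iF_j-[2]F_jF_i)\big)$. If $t_iv=z^av$ and $t_jv=z^bv$, then
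\[
Ey_iy_jv=-z^{-a-1}[b]v,\qquad Ey_jy_iv=z^b[a]v .
\]
So $\pi(\Sigma)$ acts on $v$ by a nonzero constant times $z^a(z^{-a-1}[b]+[2][a]z^b)$. The coefficient of $z^{2a+b}$ is nonzero. Thus $p_{ij}\neq0$ in case (c), which accounts for (A1).
\end{proof}

\begin{cor}\label{unique}
Let $\bd$ and $\bd'$ be admissible data with the same involution $\theta$. If $B_\bd\subseteq B_{\bd'}$, then $\bd=\bd'$.
\end{cor}

\begin{proof}
The involution determines $X$ and $\tau$. The difference of the two generators $B_i$ lies in $B_{\bd'}\cap\Up=H$. Hence their parameters agree.
\end{proof}

\section{From solutions to diagrams}\label{necessity}

Throughout this section $M:V\to V'$ is an invertible solution between faithful modules, and $B$ is any left coideal subalgebra with $M\in\cS_B$. We write $\Lambda$ for the lattice generated by the weights of $V$.

\subsection{Passing to simple modules}
\begin{lem}\label{family}
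There are a diagram automorphism $\phi$ and invertible maps $K_\lambda\in\cS_B(V(\lambda),V(\phi\lambda))$ for $\lambda\in\Lambda^+$, which can be chosen independently of $B$. The map $K_\mu\bt K_\lambda$ takes the Cartan component to the Cartan component, and restricts there to a nonzero multiple of $K_{\lambda+\mu}$.
\end{lem}

\begin{proof}
The $n$-fold product $M^{\bt n}$ is an invertible element of $\cS_B$. Proposition \ref{rigid} gives
\[
M^{\bt n}\End_U(V^{\ot n})=\End_U(V'^{\ot n})M^{\bt n}.
\]
So conjugation by $M^{\bt n}$ is an isomorphism between these endomorphism algebras. It preserves primitive idempotents. Hence $M^{\bt n}$ maps each simple submodule onto a simple submodule.

By restriction we obtain an invertible $K_\lambda\in\cS_B(V(\lambda),V(\phi\lambda))$ for each $\lambda\in\Lambda^+$, with some $\phi\lambda\in P^+$. By Proposition \ref{rigid}, the weight $\phi\lambda$ and the line $kK_\lambda$ depend only on $\lambda$. Every simple summand of a tensor power of $V'$ occurs as some $V(\phi\lambda)$.

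The map $K_\mu\bt K_\lambda$ intertwines $\rh^2$. Comparing least exponents, we find that $(\phi\lambda,\phi\mu)=(\lambda,\mu)$ and that the Cartan components correspond. By Proposition \ref{rigid}, the restriction is a multiple of $K_{\lambda+\mu}$, and $\phi(\lambda+\mu)=\phi\lambda+\phi\mu$.

Thus $\phi$ extends to a linear isometry of $\mathbb Q\ot P$ which maps the dominant cone onto itself. It sends each $\alpha_i$ to $a\alpha_j$ for some $j$ and some positive rational $a$. Squared root lengths lie in $\{2,4,6\}$, so $a=1$.
\end{proof}

\subsection{The involution}
Put $u_\lambda=K_\lambda v_\lambda$. Let $\xi_\lambda$ be a nonzero functional on $V(\phi\lambda)$ which is supported on the highest weight space. By \eqref{Rform} we have
\begin{align}
\cL(K_\lambda)(1\ot v_\lambda)&=R(t_{-\lambda}\ot u_\lambda),\label{col}\\
(\id\ot\xi_\lambda)\cL(K_\lambda)&=t_{-\phi\lambda}\,(\id\ot\xi_\lambda K_\lambda)R_{21}.\label{row}
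\end{align}
The first tensor factors of these expressions lie in $B$.

\begin{lem}\label{invol}
There is an involution $\theta\in W\phi$ with the following properties.
\begin{enumerate}
\item Every $B$-linear map between objects of $\cC$ shifts weights by elements of $P^{-\theta}$. Hence it commutes with $t_\eta$ for all $\eta\in P^\theta$.
\item If $t_\eta$ commutes with all $K_\lambda$, then $\eta\in P^\theta$.
\item The vector $u_\lambda$ has weight $\theta\lambda$, and $\xi_\lambda K_\lambda$ is supported on the weight $\theta\phi\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a total order on $P$ which is compatible with addition and refines $\le$. Let $\theta\lambda$ be the largest weight occurring in $u_\lambda$. By Lemma \ref{basic}(i),
\[
(K_\mu\bt K_\lambda)(v_\mu\ot v_\lambda)=q^{(\lambda,\mu)}\,t_{-\lambda}u_\mu\ot u_\lambda .
\]
This is a nonzero multiple of $u_{\lambda+\mu}$. So $\theta$ is additive, and it extends linearly to $\mathbb Q\ot P$.

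Let $\nu$ be maximal for $\le$ among the weights of $u_\lambda$. The component of \eqref{col} whose second factor has weight $\nu$ shows that
\begin{equation}\label{tin}
t_{-\lambda-\nu}\in B.
\end{equation}
In particular $t_{-\lambda-\theta\lambda}$ commutes with $K_\mu$. This gives $(\lambda+\theta\lambda,\theta\mu-\mu)=0$, that is,
\[
(\theta\lambda,\theta\mu)-(\lambda,\mu)=(\theta\lambda,\mu)-(\lambda,\theta\mu).
\]
One side is symmetric in $\lambda,\mu$ and the other is antisymmetric, so both vanish. Hence $\theta$ is an orthogonal involution. The vectors $\lambda+\theta\lambda$ span its $+1$-eigenspace, which gives (1). The vectors $\theta\mu-\mu$ span its $-1$-eigenspace, which gives (2).

The weight $\theta\lambda$ of $V(\phi\lambda)$ has the same length as $\phi\lambda$, so it lies in $W\phi\lambda$. Finitely many proper subspaces cannot cover $\Lambda^+$. Therefore $\theta\in W\phi$. In particular $\theta$ permutes the roots and interchanges the sets of weights of $V(\lambda)$ and $V(\phi\lambda)$.

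For a maximal weight $\nu$ of $u_\lambda$ we have $\lambda+\nu\in P^\theta$ by \eqref{tin} and (2), and $\nu-\lambda\in P^{-\theta}$ by (1). So $\nu=\theta\lambda$ by \eqref{obs}. Every weight of $u_\lambda$ is therefore of the form $\theta\lambda-\gamma$ with $\gamma\in Q^+\cap P^{-\theta}$. Applying $\theta$, we see that $\lambda+\gamma$ is a weight of $V(\lambda)$. Hence $\gamma=0$.

Similarly, let $\nu$ be maximal in the support of $\xi_\lambda K_\lambda$. Evaluating \eqref{row} on a suitable vector of weight $\nu$ gives $t_{-\phi\lambda-\nu}\in B$, so $\nu=\theta\phi\lambda$. If $\theta\phi\lambda-\gamma$ lies in the support, then $\gamma\in Q^+\cap P^{-\theta}$ and $\phi\lambda+\gamma$ is a weight of $V(\phi\lambda)$. Again $\gamma=0$.
\end{proof}

Let $\widetilde B$ be the left coideal subalgebra generated by $B$ and the $t_\eta$ with $\eta\in P^\theta$. By Lemma \ref{invol}(1) we have $\cS_B\subseteq\cS_{\widetilde B}$.

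\begin{lem}\label{diagram}
There is a diagram $(X,\tau)$ with $\theta=-w_X\tau$, $\phi=\tau_0\tau$ and $U_X\subseteq\widetilde B$.
\end{lem}

\begin{proof}
Let $X=\{j\in I\mid\theta\alpha_j>0\}$. Fix $j\in X$ and a regular $\lambda\in\Lambda^+$. Then $(\theta\lambda,\alpha_j)>0$, so $y_ju_\lambda\neq0$. One component of \eqref{col} is a nonzero multiple of $x_jt_{-\lambda-\theta\lambda}\ot y_ju_\lambda$. Hence $x_j\in\widetilde B$.

Next let $v\in V(\lambda)$ be a nonzero vector of the extremal weight $\theta\phi\lambda$. Since $(\theta\phi\lambda,\alpha_j)>0$, the vector $x_jy_jv$ is a nonzero multiple of $v$. Evaluating \eqref{row} on $y_jv$ gives a nonzero multiple of $F_jt_{-\phi\lambda-\theta\phi\lambda}$. Hence $F_j\in\widetilde B$. Now \eqref{xF} gives $t_j^2\in\widetilde B$, and so $\theta\alpha_j=\alpha_j$ by Lemma \ref{invol}(2). This also shows $U_X\subseteq\widetilde B$.

It follows that $\theta$ commutes with $w_X$, so $\tau=-w_X\theta$ is an involution. For $i\notin X$ the root $\theta\alpha_i$ is negative and does not lie in $Q_X$, so $\tau\alpha_i>0$. For $j\in X$ we have $\tau\alpha_j=-w_X\alpha_j>0$. Thus $\tau$ is a diagram automorphism and $(X,\tau)$ is a diagram. Finally $\theta=w_Xw_0\tau_0\tau$ lies in $W\phi$, which gives $\phi=\tau_0\tau$.
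\end{proof}

\subsection{Identification of the coideal subalgebra}
\begin{lem}\label{plus}
One has $\widetilde B\cap\Up=H$.
\end{lem}

\begin{proof}
We know that $H\subseteq\widetilde B$. Let $b=\sum b_{\gamma,\mu}\in\widetilde B$ with $b_{\gamma,\mu}\in U^+_\gamma t_\mu$, and suppose $b_{\gamma,\mu}\ne0$. Apply a suitable functional supported on $U^+_\gamma t_\mu$ to the first factor of $\Delta b$. The result is an element $b'\in\widetilde B$ which equals $t_\mu$ plus terms of positive weight in $\Up$. From $K_\lambda b'v_\lambda=b'u_\lambda$ we get $(\mu,\lambda)=(\mu,\theta\lambda)$ for all $\lambda\in\Lambda^+$. So $\mu\in P^\theta$.

Taking the coefficient of $t_\nu$ in the first factor of $\Delta b$ shows that $\sum_{\gamma+\mu=\nu}b_{\gamma,\mu}$ lies in $\widetilde B$. Two weights $\gamma$ occurring in this sum differ by an element of $P^\theta$, so the summands have distinct $\theta$-weights. As $\widetilde B$ is graded by $\theta$-weight, each $b_{\gamma,\mu}t_{-\mu}$ lies in $\widetilde B\cap U^+_\gamma$.

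It remains to exclude a nonzero $b\in\widetilde B\cap U^+_\gamma$ with $\gamma\notin Q_X$. Take one with $\gamma$ minimal. For $j\in X$ the coideal property gives $r'_j(b)\in\widetilde B$, and then \eqref{comm} gives $r_j(b)\in\widetilde B$. By minimality $r_j(b)=0$. So $r_i(b)\ne0$ for some $i\notin X$, and the coideal property yields $x_i\in\widetilde B$. But for regular $\lambda$ we have $(\theta\lambda,\alpha_i)<0$. Thus $x_iu_\lambda\neq0$ while $x_iv_\lambda=0$, which contradicts the $\widetilde B$-linearity of $K_\lambda$.
\end{proof}

\begin{prop}\label{nec}
There is an admissible datum $\bd(M)$ with diagram $(X,\tau)$ such that $\widetilde B=B_{\bd(M)}$. It does not depend on the choice of $B$.
\end{prop}

\begin{proof}
Fix $i\notin X$ and a regular $\lambda\in\Lambda^+$. By \eqref{Rform} there is $a\in k^\times$ with
\[
\cL(K_\lambda)(1\ot y_iv_\lambda)=a\,R(F_it_{-\lambda}\ot u_\lambda)+R(t_{\alpha_i-\lambda}\ot K_\lambda y_iv_\lambda).
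\]
Take the coefficient of $u_\lambda$ in the second factor. The first summand gives a nonzero multiple of $F_it_{-\lambda-\theta\lambda}$, and the second gives an element of $\Up$. Hence $F_i+u\in\widetilde B$ for some $u\in\Up$. We may assume that $u$ has $\theta$-weight $-\alpha_i$.

By Lemma \ref{plus}, the element
\[
\Delta u-t_i\ot u=\Delta(F_i+u)-t_i\ot(F_i+u)-F_i\ot1
\]
lies in $U\ot H$. So Lemma \ref{key} applies. After subtracting an element of $H$ we have $u=s_it_i+e\,t_{\alpha_i-\beta_i}$, where $e\in U^+_{\beta_i}$ and $s_i=0$ unless $i\in\Ins$. The condition on $\Delta u$ now says that $e\in\cN_i$. By Lemma \ref{line},
\[
F_i+u=\big(y_i+c_i\theta_q(y_i)+s_i\big)t_i\qquad\text{for some }c_i\in k.
\]
The extremal vector $u_\lambda$ is killed by $y_i$. If $c_i$ were zero, then $u_\lambda$ would be an eigenvector of $F_i+u$, whereas $v_\lambda$ is not. This is impossible, as $K_\lambda$ is a $\widetilde B$-linear isomorphism.

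We have found a datum $\bd$ with $B_\bd\subseteq\widetilde B$. It is admissible by Lemma \ref{plus} and Proposition \ref{flat}. Expand any $b\in\widetilde B$ according to \eqref{tri}. By Lemmas \ref{lead} and \ref{plus}, the coefficients of maximal length lie in $H$. Induction on the length gives $b\in B_\bd$.

The involution $\theta$ depends only on $M$, and every choice of $B$ contains $B_M$. So the last claim follows from Corollary \ref{unique}.
\end{proof}

\section{Construction and classification of characters}\label{classification}

In the first two subsections $\bd=(X,\tau,c,s)$ is an admissible datum and $\phi=\tau_0\tau$. Then $\phi$ is an involution and $\theta=w_Xw_0\phi$. Thus $\theta$ interchanges the sets of weights of $V(\lambda)$ and $V(\phi\lambda)$.

\subsection{Intertwiners}
For $\lambda\in P^+$ fix a nonzero vector $u_\lambda\in V(\phi\lambda)$ of weight $\theta\lambda$.

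\begin{lem}\label{intertw}
There is a $B_\bd$-linear isomorphism $K_\lambda:V(\lambda)\to V(\phi\lambda)$ with $K_\lambda v_\lambda=u_\lambda$.
\end{lem}

\begin{proof}
Let $\cM(\lambda)$ be the Verma module, with highest weight vector $v$. By Proposition \ref{flat} and \eqref{tri}, its restriction to $B_\bd$ is induced from the $H$-module $kv$. For $j\in X$ we have $x_ju_\lambda=0$, since $\theta(\lambda+\alpha_j)$ is not a weight of $V(\phi\lambda)$. Also $U^0_\theta$ acts on $v$ and $u_\lambda$ by the same character. So there is a $B_\bd$-linear map $\cM(\lambda)\to V(\phi\lambda)$ with $v\mapsto u_\lambda$.

Put $n_i=1+2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. The kernel of $\cM(\lambda)\to V(\lambda)$ is the sum of the highest weight modules generated by the vectors $y_i^{n_i}v$. Each of them is generated over $B_\bd$ by that vector. So it suffices to show that each $y_i^{n_i}v$ is sent to zero.

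If $i\in X$, this holds because $y_i^{n_i}u_\lambda$ has weight $\theta(\lambda-n_i\alpha_i)$.

If $i\notin X\cup\Ins$, then $\beta_i$ involves a simple root other than $\alpha_i$. Hence $\theta_q(y_i)$ kills every $y_i^mv$, and $B_i^{n_i}v$ is a nonzero multiple of $y_i^{n_i}v$. The components of $B_i^{n_i}u_\lambda$ have weights $\theta(\lambda+a\beta_i-b\alpha_i)$ with $a,b\ge0$ and $a+b=n_i$. None of these is a weight of $V(\phi\lambda)$.

If $i\in\Ins$, then $B_i$ lies in the subalgebra $U_i\cong U_q(\mathfrak{sl}_2)$ of the node $i$, and $U_iv=k[B_i]v$. So $y_i^{n_i}v=p(B_i)v$ for a polynomial $p$. The simple $U_i$-module of dimension $n_i$ is generated over $k[B_i]$ by its highest weight vector, so it is annihilated by $p(B_i)$. Since $\theta\alpha_i=-\alpha_i$, the extremal vector $u_\lambda$ is a lowest weight vector of such a module. Hence $p(B_i)u_\lambda=0$.

This gives the map $K_\lambda$. Now twist the action on $V(\phi\lambda)$ by $\theta_q$. Then $u_\lambda$ becomes a highest weight vector. The element $\theta_q^{-1}(B_i)$ is a nonzero multiple of $y_it_{\theta\alpha_i}$ plus terms of nonnegative weight. By triangularity $B_\bd u_\lambda=V(\phi\lambda)$. So $K_\lambda$ is surjective, and it is bijective because the dimensions agree.
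\end{proof}

\begin{lem}\label{mixed}
Every $B_\bd$-linear map $N:Y\to Y'$ between objects of $\cC$ is $L(K_\lambda)$-linear.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(i) we must show that
\[
R^{-1}N_1R(K_\lambda)_2=(K_\lambda)_2R_{21}N_1R_{21}^{-1}
\]
on $Y\ot V(\lambda)$. Both sides are $B_\bd$-linear. By \eqref{Bi}, modulo the spaces $Y\ot B_{J'}v_\lambda$ with $|J'|<|J|$, one has $B_J(y\ot v_\lambda)\equiv t_{\wt J}y\ot B_Jv_\lambda$. So $Y\ot v_\lambda$ generates $Y\ot V(\lambda)$ over $B_\bd$, and it suffices to compare the two sides on $y\ot v_\lambda$.

The right hand side gives $t_{-\lambda}Nt_\lambda y\ot u_\lambda$. If $\theta\lambda-\gamma$ is a weight of $V(\phi\lambda)$ with $\gamma\in Q^+$, then $\theta\gamma\in Q^+$, and hence $\gamma\in Q_X$. So only the terms $\Xi_\gamma\in U_X^+\ot U_X^-$ of $R$ act nontrivially on $Y\ot u_\lambda$ and $Y'\ot u_\lambda$. They commute with $N_1$. Thus the left hand side gives $t_{\theta\lambda}Nt_{-\theta\lambda}y\ot u_\lambda$. The two results agree because $N$ commutes with $t_{\lambda+\theta\lambda}$.
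\end{proof}

\subsection{Normalisation}
To obtain a universal $K$-matrix it remains to rescale the $K_\lambda$. We use the following result.

\begin{thm}[{\cite[Theorem 2.1]{NT}}]\label{NT}
Let $\cE_{V,Y}$ be $U$-linear automorphisms of $V\ot Y$, natural in $V,Y\in\cC$, such that
\[
\cE_{V\ot Y,Y'}(\cE_{V,Y}\ot1)=\cE_{V,Y\ot Y'}(1\ot\cE_{Y,Y'}),\qquad \rh\,\cE_{V,Y}=\cE_{Y,V}\,\rh .
\]
Then $\cE_{V,Y}=(\zeta_V\ot\zeta_Y)\zeta_{V\ot Y}^{-1}$ for a natural automorphism $\zeta$ of the identity functor of $\cC$.
\end{thm}

In \cite{NT} this is proved over $\mathbb C$, for $q$ not a root of unity. It applies here because $k$ is isomorphic to $\mathbb C$ as an abstract field. The braiding used there is the inverse of ours, which does not affect the hypotheses.

\begin{prop}\label{exist}
There is a $\phi$-twisted universal $K$-matrix $K$ with $K_V\in\cS_{B_\bd}$ for all $V\in\cC$. For faithful $V$ one has $\bd(K_V)=\bd$.
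\end{prop}

\begin{proof}
Identify $V(\phi\lambda)$ with $V(\lambda)^\phi$, and extend the maps $K_\lambda$ to a natural family $K_V:V\to V^\phi$. Let $B$ be the algebra generated by $B_\bd$ and all $L(K_\lambda)$. By Lemma \ref{mixed} every $K_V$ lies in $\cS_B$.

Apply Section \ref{necessity} to $M=K_V$ for a faithful $V$. By Proposition \ref{rigid}, the maps of Lemma \ref{family} are multiples of our $K_\lambda$. So the resulting involution is the given $\theta$, and $B=\widetilde B=B_{\bd(M)}$. Corollary \ref{unique} gives $\bd(M)=\bd$ and $B=B_\bd$.

Both $K_V\bt K_Y$ and $K_{V\ot Y}$ are invertible elements of $\cS_B(V\ot Y,V^\phi\ot Y^\phi)$. By Proposition \ref{rigid},
\[
K_V\bt K_Y=K_{V\ot Y}\,\cE_{V,Y}
\]
with natural $U$-linear automorphisms $\cE_{V,Y}$. The associativity of $\bt$ gives the first hypothesis of Theorem \ref{NT}. The second follows from Lemma \ref{basic}(i) and the naturality of $K$. With $\zeta$ as in that theorem, the family $K_V\zeta_V^{-1}$ has the required properties.
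\end{proof}

\subsection{The classification}
For each admissible datum $\bd$ fix a universal $K$-matrix $K^\bd$ as in Proposition \ref{exist}. Note that the group $\Hom(P/Q,k^\times)$ acts freely on twisted universal $K$-matrices: an element $\chi$ multiplies $K_{V(\lambda)}$ by $\chi(\lambda)$.

\begin{thm}\label{mainThm}
Let $\g$ be any complex semisimple Lie algebra.

{\bf(i)} Let $V,V'\in\cC$ be faithful. The invertible solutions $M:V\to V'$ of the reflection equation \eqref{RE} are exactly the maps
\[
M=\iota\circ K^\bd_V,
\]
where $\bd=(X,\tau,c,s)$ is admissible and $\iota:V^{\tau_0\tau}\to V'$ is an isomorphism of $U$-modules. The datum $\bd$ is determined by $M$.

{\bf(ii)} If $B$ is any left coideal subalgebra with $M\in\cS_B$, then $B$ and $U^0_\theta$ generate $B_\bd$.

{\bf(iii)} Let $\phi$ be a diagram automorphism. The map $\bd\mapsto K^\bd$ induces a bijection from the admissible data with $\tau=\tau_0\phi$ onto the $\Hom(P/Q,k^\times)$-orbits of $\phi$-twisted universal $K$-matrices.

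{\bf(iv)} The characters of $F_l(U)$ are classified by the admissible data with $\tau=\tau_0$. Each such datum yields exactly $|P/Q|$ characters.
\end{thm}

\begin{proof}
The maps in (i) lie in $\cS_{B_\bd}$, so they are solutions. Conversely, let $M$ be an invertible solution and put $\bd=\bd(M)$. Then $M$ and $K_V^\bd$ both lie in $\cS_{B_\bd}$. Proposition \ref{rigid} gives $M=\iota K^\bd_V$ with $\iota$ a $U$-linear map, which is necessarily invertible.

Composition with a module isomorphism changes neither $L(M)$ nor the lines $kK_\lambda$ of Lemma \ref{family}. Hence $\bd(\iota K^{\bd'}_V)=\bd'$ for every admissible $\bd'$, which proves uniqueness. Part (ii) is Proposition \ref{nec}.

Let $K$ be a $\phi$-twisted universal $K$-matrix, and let $B$ be generated by all $L(K_Y)$, $Y\in\cC$. Apply Section \ref{necessity} to $M=K_V$, where $V$ is the sum of the fundamental modules, and put $\bd=\bd(M)$. By Proposition \ref{rigid} the maps of Lemma \ref{family} are multiples of the $K_{V(\lambda)}$, $\lambda\in P^+$. Hence $\phi=\tau_0\tau$, and all $K_Y$ lie in $\cS_{B_\bd}$.

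By Proposition \ref{rigid} again, $K_{V(\lambda)}=\chi(\lambda)K^\bd_{V(\lambda)}$ for some scalars $\chi(\lambda)\ne0$. Both families are multiplicative. So $\chi(\nu)=\chi(\lambda)\chi(\mu)$ whenever $V(\nu)$ occurs in $V(\lambda)\ot V(\mu)$. Taking $\nu=\lambda+\mu$ shows that $\chi$ extends to a character of $P$. Taking $\nu=\lambda+\mu-\alpha_i$ with $\lambda,\mu$ regular shows that it is trivial on $Q$. Together with the uniqueness in (i), this proves (iii). Part (iv) is the case $\phi=\id$.
\end{proof}

\begin{rema}
For simple $\g$ every nontrivial simple module is faithful, and on it $\iota$ is unique up to a scalar. So part (i) contains \cite[Conjecture 1(i)]{RV} in its sharpened form, after passing from left to right coideals. The twist $\tau_0\tau$ is constrained only by $V^{\tau_0\tau}\cong V'$. For example, on the vector representation in type $D$ the untwisted equation has solutions coming from both twists.

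Part (ii) gives \cite[Conjecture 1(ii)]{RV} up to adjoining $U^0_\theta$. In our setting this proviso is necessary, since the identity is a universal $K$-matrix both for $F_l(U)$ and for $U$.
\end{rema}

We can now describe the centre of every reflective coideal subalgebra. If $\tau_0\tau\mu=\mu$, we identify $V(\mu)^{\tau_0\tau}$ with $V(\mu)$. Then $C(K^\bd_{V(\mu)})$ is defined up to a nonzero scalar.

\begin{cor}\label{centreCor}
Let $B$ be reflective and let $\bd$ be its datum from Theorem \ref{mainThm}(ii). Then $Z(B)$ has a basis consisting of the elements $C(K^\bd_{V(\mu)})$, where $\mu\in P^+$ satisfies
\[
\tau_0\tau\mu=\mu\qquad\text{and}\qquad L(K^\bd_{V(\mu)})\subseteq B.
\]
For $B=B_\bd$ the second condition always holds.
\end{cor}

\begin{proof}
By Lemma \ref{invol}(1) and Proposition \ref{nec} we have $\cS_B\subseteq\cS_{B_\bd}$. By Proposition \ref{rigid}, the space $\cS_{B_\bd}(V(\mu),V(\mu))$ is spanned by $K^\bd_{V(\mu)}$ if $\tau_0\tau\mu=\mu$, and is zero otherwise. This map is $B$-linear since $B\subseteq B_\bd$. Now apply Proposition \ref{centreProp}.
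\end{proof}

For quantum symmetric pair coideal subalgebras this recovers the basis of the centre found in \cite{KL,Kolb20}.

\begin{rema}
Theorem 4.9 of \cite{KS} also treats groups $G_L$ which are not simply connected. It embeds the representation ring of $G_L$ into $Z(B_f)$ for characters $f$ of the covariantized algebra of $k_q[G_L]$. In this generality the embedding need not be surjective, and the centre is given by Corollary \ref{centreCor}. For instance, take $\g=\mathfrak{sl}_2$, $L=Q$ and $X=\emptyset$. Then $U^0_\theta=k$, so $B_f=B_\bd$. Its centre is the full representation ring of $\mathfrak{sl}_2$.
\end{rema}

\subsection{An example: type $G_2$}
Let $\alpha_1$ be short and $\alpha_2$ long. Here $P=Q$ and $\tau=\id$, so the characters of $F_l(U)$ are in bijection with the admissible data. The same data classify, up to scalars, the invertible solutions of the reflection equation on each $V(\lambda)$ with $\lambda\ne0$.

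All four subsets $X$ satisfy (A1). The choice $X=I$ gives the counit. Each of $X=\{1\}$ and $X=\{2\}$ gives a family with one parameter in $k^\times$. For $X=\emptyset$ there are three families with two parameters each. In the first, $s_1=s_2=0$ and $c_1,c_2\in k^\times$ are arbitrary. In the other two, $s_1,s_2\in k^\times$ are arbitrary, $c_2=(q^3-1)^2s_2^2$, and
\[
c_1=(q-1)^2s_1^2\qquad\text{or}\qquad c_1=\frac{q\,(q^3+q^{-3}-2)}{[3]_q^2}\,s_1^2 .
\]

\begin{thebibliography}{AMS23}

\bibitem[AM26]{AM} D.~Algethami and A.~Mudrov, \emph{Graded twisted reflection matrices of GL-type}, arXiv:2610.02463.

\bibitem[AMS23]{AMS} D.~Algethami, A.~Mudrov, and V.~Stukopin, \emph{Solutions to graded reflection equation of GL-type}, arXiv:2310.15667.

\bibitem[AV22]{AV} A.~Appel and B.~Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

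\bibitem[BK19]{BK} M.~Balagovi\'c and S.~Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

\bibitem[BW18]{BW} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BB10]{BB} P.~Baseilhac and S.~Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. \textbf{93} (2010), 213--228.

\bibitem[DMa18]{DMa} K.~De~Commer and M.~Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal K-matrices}, arXiv:1809.08471.

\bibitem[DMo]{DMo} K.~De~Commer and S.~T.~Moore, \emph{Representation theory of the reflection equation algebra II: Theory of shapes}, preprint.

\bibitem[Jan96]{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math., vol.~6, Amer. Math. Soc., 1996.

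\bibitem[Kol14]{Kolb14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[Kol20]{Kolb20} S.~Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1--31.

\bibitem[KL08]{KL} S.~Kolb and G.~Letzter, \emph{The center of quantum symmetric pair coideal subalgebras}, Represent. Theory \textbf{12} (2008), 294--326.

\bibitem[KS09]{KS} S.~Kolb and J.~V.~Stokman, \emph{Reflection equation algebras, coideal subalgebras, and their centres}, Selecta Math. (N.S.) \textbf{15} (2009), 621--664; arXiv:0812.4459.

\bibitem[KY26]{KY} S.~Kolb and M.~Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[Let02]{Let} G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, New directions in Hopf algebras, MSRI Publ., vol.~43, Cambridge Univ. Press, 2002, pp.~117--166.

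\bibitem[Lus93]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mud02]{Mud} A.~Mudrov, \emph{Characters of $U_q(gl(n))$-reflection equation algebra}, Lett. Math. Phys. \textbf{60} (2002), 283--291.

\bibitem[NT11]{NT} S.~Neshveyev and L.~Tuset, \emph{Symmetric invariant cocycles on the duals of $q$-deformations}, Adv. Math. \textbf{227} (2011), 146--169; arXiv:0902.2365.

\bibitem[RV20]{RV} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\g)$ in terms of generalized Satake diagrams}, Bull. Lond. Math. Soc. \textbf{52} (2020), 693--715; arXiv:1807.02388.

\end{thebibliography}

\end{document}
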